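\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{A short proof that multiplicative preprojective algebras\\ of quivers with a cycle are 2-Calabi--Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kaplan and Schedler proved that the multiplicative preprojective algebra of a connected quiver with an unoriented cycle is 2-Calabi--Yau, prime, and flat in its parameter, and that its center is trivial unless the quiver is the cycle itself. We give a short, self-contained proof, over every field and for every parameter. First we show that, for any quiver, the algebra is 2-Calabi--Yau as soon as it is prime and infinite-dimensional. Then we invert the arrows of the cycle, which embeds the algebra in a skew Laurent ring over a free product. Primality, flatness and the center are read off from this embedding. The proof uses neither the Diamond Lemma nor the strong free product property.
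\end{abstract}

\tableofcontents

\section{Introduction}

Multiplicative preprojective algebras were introduced by Crawley-Boevey and Shaw \cite{CBS} in their work on the Deligne--Simpson problem, and they also describe wrapped Fukaya categories of plumbings \cite{EL}. The input is a field $k$, a finite quiver $Q$ with double $\overline{Q}$, and a parameter $q \in (k^\times)^{Q_0}$. The output is
\[
\Lambda^q(Q) := k\overline{Q}\,[(1+aa^*)^{-1}]_{a \in \overline{Q}_1} \Big/ \Big( \prod_{a \in \overline{Q}_1} (1+aa^*)^{\epsilon(a)} - q \Big),
\]
where $\epsilon$ is $1$ on the arrows of $Q$ and $-1$ on their reverses. Our purpose is to give a simpler proof of the following result of Kaplan and Schedler.

\begin{thm}[{\cite[Theorem 1.2]{KS}}] \label{thm:main}
Let $k$ be a field, let $Q$ be a connected quiver containing an unoriented cycle, and let $q \in (k^\times)^{Q_0}$.
\begin{enumerate}
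\item The algebra $\Lambda^q(Q)$ is prime and 2-Calabi--Yau.
\item As $q$ varies, these algebras form a flat family.
\item If $Q$ is not itself a cycle, then $\Lambda^q(Q)$ has center $k$, and its Calabi--Yau structure is unique up to a scalar.
\end{enumerate}
\end{thm}

The three parts are proved in Proposition \ref{prop:prime} and Corollary \ref{cor:CY}, in Corollary \ref{cor:flat}, and in Proposition \ref{prop:center} and Corollary \ref{cor:unique}, respectively.

Kaplan and Schedler use the theorem to describe the local structure of all multiplicative quiver varieties, and Hennecart \cite{Hen} has applied it to the Deligne--Simpson problem. Several related results have appeared since. Bozec, Calaque and Scherotzke \cite{BCS} showed that the dg version of $\Lambda^q(Q)$ is 2-Calabi--Yau for every quiver. Crawley-Boevey and Kimura \cite{CBK} treated the deformed additive preprojective algebras. Lekili \cite{Lek} used Floer theory to prove formality of the dg algebra for all extended Dynkin quivers, and deduced the 2-Calabi--Yau property in types $\widetilde D$ and $\widetilde E$. As far as we know, the original proof is the only previous proof of Theorem \ref{thm:main} in full.

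That proof rests on the \emph{strong free product property}, a normal form for the whole localized path algebra adapted to the relation. It is established in \cite[Section 7]{KS} by three applications of the Diamond Lemma: one for the cycle, with twelve ambiguities, one for the rest of the quiver, with thirteen, and one for a perturbation of the union of these two systems. A self-duality of the bimodule resolution then gives the Calabi--Yau property, and a separate filtration argument gives primality. We replace all this by two observations.

\medskip
\noindent\textbf{(I) Homological algebra: primality implies the Calabi--Yau property.}\\
Write $\Lambda = \Lambda^q(Q)$. Crawley-Boevey and Shaw found the first three terms $P_2 \overset{\alpha}{\to} P_1 \to P_0$ of a bimodule resolution of $\Lambda$, and showed that the dual of $\alpha$ has cokernel $\Lambda$. Dualizing again identifies $\ker \alpha$ with $\Hom_{\Lambda^e}(\Lambda, \Lambda \otimes \Lambda)$. A nonzero element of this space produces a nonzero finite-dimensional left ideal, which cannot exist in a prime algebra of infinite dimension. So the injectivity of $\alpha$, for which \cite{KS} needs the free product property, is a consequence of primality.

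\medskip
\noindent\textbf{(II) Ring theory: inverting the cycle solves the relation.}\\
Orient the cycle cyclically, let $a$ be the sum of its arrows, and put $x = 1+aa^*$. Once the arrows of the cycle are inverted, we can eliminate $a^* = a^{-1}(x-1)$. The relations along the cycle then only prescribe the conjugate $xax^{-1}$. This leads to a skew Laurent ring $\Gamma = D[x^{\pm 1};\sigma]$, where $D$ is a free product with one factor for the cycle and one factor $x^nAx^{-n}$ for each $n \in \bZ$, and $A$ is the algebra of the rest of the quiver. The map $\Lambda \to \Gamma$ is injective because the lowest-order term of $a^*$ is $-a^{-1}$. Each element of $\Gamma$ involves only finitely many free factors, and multiplying by an element of an unused factor proves both primality and triviality of the center.

\medskip
The proof of part (1) is therefore the following chain:
\[
\begin{array}{c}
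\Lambda \text{ embeds in } D[x^{\pm1};\sigma] \quad \text{(Theorem \ref{thm:embedding})} \\
\Downarrow \\
\Lambda \text{ is prime and infinite-dimensional} \quad \text{(Proposition \ref{prop:prime})} \\
\Downarrow \\
\Lambda \text{ is 2-Calabi--Yau} \quad \text{(Theorem \ref{thm:criterion})}.
\end{array}
\]

\begin{rem}
Several ingredients are borrowed. Lemmas \ref{lem:orientation}, \ref{lem:complex} and \ref{lem:coker} are due to Crawley-Boevey and Shaw, and we include short proofs of them. The splitting of $Q$ into a cycle and a partial preprojective part, and the use of a spanning forest to construct a basis and to move elements onto the cycle, come from \cite{KS}, following Etingof and Eu \cite{EE} in the additive case. Arrows have been inverted in this setting before; see \cite[Section 8]{CB} and \cite[Section 2]{CF}. Rewriting a relation in terms of conjugates by powers of one generator is Magnus's method for one-relator groups \cite{Mag}. We also use van der Waerden's action on reduced words \cite{vdW} and an argument of Auslander and Bridger \cite{AB}. What is new here is the deduction in (I), the embedding in (II), and the resulting proof. We do not recover the strong free product property itself.
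\end{rem}

Section \ref{s:MPA} fixes notation. Section \ref{s:CY} carries out (I) for an arbitrary quiver. Section \ref{s:formal}, which is not needed for Theorem \ref{thm:main}, shows that formality of the dg algebra follows too. Section \ref{s:embedding} constructs the embedding and proves flatness, and Section \ref{s:center} treats primality and the center.

\section{The multiplicative preprojective algebra} \label{s:MPA}

\subsection{Definitions}

Let $k$ be any field. In order to discuss flatness we allow coefficients in a commutative $k$-algebra $R$. Outside this section and Section \ref{s:embedding}, we take $R = k$.

A quiver $Q$ has finite sets of vertices $Q_0$ and arrows $Q_1$, and tail and head maps $t, h$. Its double $\overline{Q}$ has an additional reversed arrow $a^*$ for each $a \in Q_1$, and we set $a^{**} = a$, $\epsilon(a) = 1$, $\epsilon(a^*) = -1$. Paths are read from left to right, so $a = e_{t(a)} a e_{h(a)}$ in $R\overline{Q}$. Put $S := \bigoplus_{i \in Q_0} Re_i$. An element of an $S$-bimodule is \emph{diagonal} if it commutes with every $e_i$.

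For $a \in \overline{Q}_1$, the element $g_a := 1+aa^*$ is diagonal, and $e_i g_a = e_i$ unless $i = t(a)$. In any algebra where $g_a$ is invertible, so is $g_{a^*}$, and
\begin{equation} \label{eq:g}
g_{a^*}^{-1} = 1 - a^* g_a^{-1} a, \qquad g_a^{-1} a = a g_{a^*}^{-1}.
\end{equation}

\begin{defn}
Fix a total order on $\overline{Q}_1$ and a unit $q = \sum_i q_i e_i$ of $S$. Set
\[
L = L_Q := R\overline{Q}\,[g_a^{-1}]_{a \in \overline{Q}_1}, \qquad \rho := \prod_{a \in \overline{Q}_1} g_a^{\epsilon(a)}, \qquad \Lambda = \Lambda^q(Q) := L/(\rho - q),
\]
with the product taken in increasing order.
\end{defn}

We call $e_i \rho = q_i e_i$ the \emph{relation at $i$}. It involves only the $g_a$ with $t(a) = i$. Our arguments apply to any choice of order.

\subsection{Reversing an arrow}

\begin{lem}[{\cite[Section 2]{CBS}}] \label{lem:orientation}
Reversing an arrow $a$ of $Q$ does not change the $R$-algebra $\Lambda^q(Q)$, up to isomorphism.
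\end{lem}

\begin{proof}
The reversal leaves $\overline{Q}$ and $L$ unchanged, and switches the signs $\epsilon(a)$ and $\epsilon(a^*)$. Consider the substitution $a^* \mapsto -a^* g_a^{-1}$, fixing $S$ and all other arrows. It sends $g_a$ to $g_a^{-1}$ and, by \eqref{eq:g}, it sends $g_{a^*}$ to $g_{a^*}^{-1}$. Hence it extends to an involution of $L$, which exchanges the two versions of $\rho$.
\end{proof}

\section{The Calabi--Yau property from primality} \label{s:CY}

In this section $Q$ is any quiver. Unadorned tensor products are over $k$, and $\Lambda^e := \Lambda \otimes \Lambda^{\mathrm{op}}$. The dual of a bimodule $M$ is $M^\vee := \Hom_{\Lambda^e}(M, \Lambda \otimes \Lambda)$. Here homomorphisms are taken for the outer bimodule structure on $\Lambda \otimes \Lambda$, and the inner structure makes $M^\vee$ a bimodule.

\begin{defn}[\cite{Gin}]
The algebra $\Lambda$ is \emph{2-Calabi--Yau} if it has a finite resolution by finitely generated projective bimodules, $\Ext^n_{\Lambda^e}(\Lambda, \Lambda \otimes \Lambda) = 0$ for $n \neq 2$, and $\Ext^2_{\Lambda^e}(\Lambda, \Lambda \otimes \Lambda) \cong \Lambda$ as bimodules. A \emph{Calabi--Yau structure} is a choice of this isomorphism.
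\end{defn}

\subsection{The complex of Crawley-Boevey and Shaw}

Define finitely generated projective bimodules
\[
P_0 = P_2 := \Lambda \otimes_S \Lambda = \bigoplus_{i \in Q_0} \Lambda e_i \otimes e_i \Lambda, \qquad P_1 := \bigoplus_{a \in \overline{Q}_1} \Lambda e_{t(a)} \otimes e_{h(a)} \Lambda.
\]
The first is freely generated by one diagonal element, $\eta := \sum_i e_i \otimes e_i$. Write $\eta_a$ for the standard generators of the second.

Let $M$ be a $\Lambda$-bimodule. A derivation $L \to M$ killing $S$ amounts to a lift of $L \to \Lambda$, over $S$, to the square-zero extension $\Lambda \oplus M$. Every lift of a unit is a unit, so the values of a derivation on the arrows $a$ can be chosen freely in $e_{t(a)} M e_{h(a)}$. Thus the universal such derivation is $\partial: L \to P_1$, $\partial a = \eta_a$.

\begin{lem}[{\cite[Lemma 3.1]{CBS}}] \label{lem:complex}
With $\alpha(\eta) := \partial \rho$ and $\beta(\eta_a) := a\eta - \eta a$, the sequence
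\[
P_2 \overset{\alpha}{\longrightarrow} P_1 \overset{\beta}{\longrightarrow} P_0 \overset{\mathrm{mult}}{\longrightarrow} \Lambda \longrightarrow 0
\]
is exact.
\end{lem}

\begin{proof}
A derivation $L \to M$ killing $S$ descends to $\Lambda$ exactly when it kills $\rho$. So $\coker \alpha$ receives the universal derivation of $\Lambda$ over $S$. The standard model of this universal derivation is $y \mapsto y\eta - \eta y$, with values in the kernel of the multiplication map $\Lambda \otimes_S \Lambda \to \Lambda$. Hence $\beta$ identifies $\coker \alpha$ with that kernel.
\end{proof}

\subsection{The dual complex}

\begin{lem}[{\cite[Lemma 3.5]{CBS}}] \label{lem:coker}
The cokernel of $\alpha^\vee: P_1^\vee \to P_2^\vee$ is isomorphic to $\Lambda$ as a bimodule.
\end{lem}

\begin{proof}
Let $l_a$ be the product of the factors of $\rho$ to the left of $g_a^{\epsilon(a)}$. In $\Lambda$, the product of those to its right is $g_a^{-\epsilon(a)} l_a^{-1} q$. Put $p_a := l_a$ if $\epsilon(a) = 1$, and $p_a := l_a g_a^{-1}$ otherwise. The Leibniz rule gives
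\[
\alpha(\eta) = \sum_{a \in \overline{Q}_1} \epsilon(a)\, p_a \,(\eta_a a^* + a \eta_{a^*})\, g_a^{-1} p_a^{-1} q .
\]
In terms of dual generators, a summand $y \eta_a y'$ of $\alpha(\eta)$ contributes $y' \eta^\vee y$ to $\alpha^\vee(\eta_a^\vee)$. Setting $\xi := q\eta^\vee$ and $\xi_a := g_a^{-1} p_a^{-1} \xi p_a$, we obtain $\alpha^\vee(\eta_{a^*}^\vee) = \epsilon(a)(\xi_a a - a \xi_{a^*})$. So $\coker \alpha^\vee$ is generated by a diagonal element $\xi$ subject to the relations
\begin{equation} \label{eq:xi}
\xi_a a = a \xi_{a^*}, \qquad a \in \overline{Q}_1.
\end{equation}
It suffices to show that these relations hold if and only if $\xi$ commutes with $\Lambda$.

Assume \eqref{eq:xi}. Then $\xi_a aa^* = a \xi_{a^*} a^* = aa^* \xi_a$. So $g_a$ commutes with $\xi_a$, and hence with $l_a^{-1} \xi l_a$, which is $g_a \xi_a$ or $\xi_a g_a$. If $\xi$ commutes with all $g_b$ for $b < a$, then $l_a^{-1} \xi l_a = \xi$. By induction along the order, $\xi$ commutes with every $g_a$.

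Now whenever $\xi$ commutes with every $g_a$, we have $\xi_a = g_a^{-1} \xi$, and \eqref{eq:g} turns \eqref{eq:xi} into $g_a^{-1}(\xi a - a \xi) = 0$. This proves both implications.
\end{proof}

Recall that a nonzero ring $\Lambda$ is \emph{prime} if $f \Lambda f' \neq 0$ for all nonzero $f, f' \in \Lambda$.

\begin{thm} \label{thm:criterion}
Let $Q$ be any quiver. If $\Lambda^q(Q)$ is prime and infinite-dimensional, then $\alpha$ is injective and $\Lambda^q(Q)$ is 2-Calabi--Yau.
\end{thm}

\begin{proof}
We first show that $\Lambda^\vee = 0$. A bimodule map $\Lambda \to \Lambda \otimes \Lambda$ sends $1$ to a finite sum $\sum_j y_j \otimes y_j'$ such that
\[
\sum_j f y_j \otimes y_j' = \sum_j y_j \otimes y_j' f \qquad \text{for all } f \in \Lambda.
\]
Take the $y_j'$ linearly independent. The identity then shows that the span of the $y_j$ is a left ideal. This ideal is finite-dimensional and $\Lambda$ is not, so some $f \neq 0$ annihilates it. Thus $f \Lambda y_j = 0$, and primality gives $y_j = 0$ for all $j$.

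By Lemma \ref{lem:coker} we have an exact sequence
\begin{equation} \label{eq:second}
P_1^\vee \overset{\alpha^\vee}{\longrightarrow} P_2^\vee \longrightarrow \Lambda \longrightarrow 0.
\end{equation}
Dualizing it gives $\ker \alpha \cong \Lambda^\vee = 0$. So $P_\bullet$ is a projective resolution of $\Lambda$, by Lemma \ref{lem:complex}. It follows that $\Ext^n_{\Lambda^e}(\Lambda, \Lambda \otimes \Lambda)$ vanishes for $n = 0$ and $n > 2$, and equals $\coker \alpha^\vee \cong \Lambda$ for $n = 2$.

For $n = 1$ we argue as in \cite{AB}, using instead a projective resolution that extends \eqref{eq:second}. A 1-cocycle is then an element $p \in P_1^{\vee\vee} = P_1$ that vanishes on $\ker \alpha^\vee$. Since $\im \beta^\vee \subseteq \ker \alpha^\vee$, we get $\beta(p) = 0$. By Lemma \ref{lem:complex}, $p \in \im \alpha$, which means that $p$ is a coboundary.
\end{proof}

\section{Formality of the dg algebra} \label{s:formal}

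The free product property is also used in \cite{KS} to prove formality. A standard Hurewicz argument shows that injectivity of $\alpha$ is enough. Let $\cL := L *_S S[s]$ be the dg multiplicative preprojective algebra, where $L$ has degree zero, $s$ is diagonal of homological degree one, and $ds = \rho - q$. Then $H_0(\cL) = \Lambda$.

\begin{prop} \label{prop:formal}
If $\alpha$ is injective, then $\cL \to \Lambda$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The kernel $\Omega$ of the multiplication $\cL \otimes_S \cL \to \cL$ receives the universal graded derivation over $S$. So it is freely generated, relative to $S$, by the cycles $\partial a$ and by $\partial s$, with $d(\partial s) = \partial \rho$. The cone of $\Omega \to \cL \otimes_S \cL$ is therefore a cofibrant bimodule resolution of $\cL$. Tensoring it with $\Lambda$ on both sides identifies $\Lambda \otimes^{\mathbb{L}}_{\cL} \Lambda$ with $P_\bullet$.

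By hypothesis, the multiplication $\Lambda \otimes^{\mathbb{L}}_{\cL} \Lambda \to \Lambda$ is then a quasi-isomorphism. Hence $K \otimes^{\mathbb{L}}_{\cL} \Lambda$ is acyclic, where $K := \ker(\cL \to \Lambda)$. If $H_n(K)$ were the lowest nonzero homology group of $K$, we would have $H_n(K \otimes^{\mathbb{L}}_{\cL} \Lambda) = H_n(K) \otimes_\Lambda \Lambda \neq 0$. So $K$ is acyclic.
\end{proof}

\section{The embedding in a skew Laurent ring} \label{s:embedding}

From now on $Q$ is connected and contains an unoriented cycle $C$, possibly of length one or two. By Lemma \ref{lem:orientation} we may assume that $C$ is cyclically oriented. Call the vertices of $C$ \emph{white} and the others \emph{black}. This section uses only Section \ref{s:MPA}, and $R$ is arbitrary.

All our alphabets consist of letters with a tail and a head in $Q_0$. A \emph{word} is a composable sequence of letters, or one of the trivial words $e_i$.

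\subsection{The complement of the cycle}

Let $Q'$ be $Q$ with the arrows of $C$ deleted and all vertices kept. Let $A$ be the quotient of $L_{Q'}$ by the relations at the black vertices. This is a partial multiplicative preprojective algebra in the sense of \cite{KS}.

List the black vertices as $i_1, \dots, i_r$, in weakly decreasing order of distance from $C$. For each $j$ choose a \emph{forest arrow} $b_j \in \overline{Q}_1$, with tail $i_j$ and with head closer to $C$. Let $Q''$ be $Q'$ with the corresponding $r$ edges deleted. We have $L_{Q''} = S \oplus I$, where $I$ is the ideal generated by the arrows. Each $e_i I e_{i'}$ is a free $R$-module, since it comes from a $k$-vector space by extension of scalars. Choose a basis of each, let $X_0$ be the union of these bases, and put
\[
X_j := X_0 \sqcup \{ b_1, b_1^*, \dots, b_j, b_j^* \}, \qquad X := X_r.
\]
A word in $X$ is \emph{reduced} if it has no two adjacent letters from $X_0$ and no subword $b_j b_j^*$.

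\begin{prop} \label{prop:A}
The reduced words in $X$ form an $R$-basis of $A$.
\end{prop}

\begin{proof}
Put $B_0 := L_{Q''}$. Obtain $B_j$ from $B_{j-1}$ by adjoining $b := b_j$ and $b^*$, inverting $g_b$ and $g_{b^*}$, and imposing the relation at $i := i_j$. This makes sense, because every other arrow with tail $i$ lies in $\overline{Q''}$ or is $b_\ell^*$ for some $\ell < j$. We have $B_r = A$.

Solving the relation at $i$ for $e_i g_b$ puts it in the form $bb^* = z$, where $e_i + z$ is a unit of $e_i B_{j-1} e_i$. This equation already makes $g_b$ invertible, and hence also $g_{b^*}$, by \eqref{eq:g}. So no localization is needed:
\[
B_j = B_{j-1}\langle b, b^* \rangle / (bb^* - z).
\]
We show by induction that the reduced words in $X_j$ are a basis of $B_j$. For $j = 0$ this is the choice of $X_0$. For $j > 0$ they span, since replacing $bb^*$ by $z$ lowers the number of letters $b, b^*$.

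For independence, let $V$ be the free $R$-module on the reduced words in $X_j$. Let $V_0$ be spanned by those that are trivial or begin with $b$ or $b^*$. By induction $V = B_{j-1} \otimes_S V_0$, so $V$ is a left $B_{j-1}$-module. Let $b$ and $b^*$ act by prefixing (giving zero when not composable), except that $b$ sends a word $b^* m$ to $z \cdot m$. Then $bb^*$ acts as $z$, so $V$ is a $B_j$-module. Each reduced word $m$ sends $\sum_{i \in Q_0} e_i \in V$ to the basis vector $m$, so these words are independent in $B_j$.
\end{proof}

\subsection{Inverting the cycle}

Put $a := \sum_{c \in C_1} c$ and $a^* := \sum_{c \in C_1} c^*$. Each white vertex is the tail of one arrow of $C$ and the head of one, so $aa^* = \sum_c cc^*$ and $a^*a = \sum_c c^*c$. The relation at a white vertex $i$ contains each of the factors $e_i(1+aa^*)$ and $e_i(1+a^*a)^{-1}$ once, and its other factors are units of $e_i A e_i$. Solving for $e_i(1+a^*a)$, we can write these relations together as
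\begin{equation} \label{eq:white}
1 + a^*a = u\,(1+aa^*)\,u',
\end{equation}
where $u, u'$ are diagonal units of $A$ with $e_i u = e_i u' = e_i$ for black $i$. Thus $\Lambda$ is obtained from $A$ by adjoining the arrows of $\overline{C}$, inverting $1+aa^*$, and imposing \eqref{eq:white}.

The unit $1+aa^*$ is trivial at the black vertices, and it is convenient to let it be free there. So let $\widetilde\Lambda$ be obtained from $A$ by adjoining the arrows of $\overline{C}$ and a diagonal unit $x$, subject to
\begin{equation} \label{eq:tilde}
cc^* = e_{t(c)}(x-1), \qquad c^*c = e_{h(c)}(uxu'-1), \qquad c \in C_1.
\end{equation}
In $\widetilde\Lambda$ the element $1+aa^*$ agrees with $x$ at white vertices and with $1$ at black ones. Hence it is invertible and \eqref{eq:white} holds. This gives a homomorphism $\Lambda \to \widetilde\Lambda$, and $x \mapsto 1+aa^*$ defines a left inverse. Therefore
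\begin{equation} \label{eq:retract}
\Lambda \text{ is a subalgebra and an $R$-module direct summand of } \widetilde\Lambda.
\end{equation}

We now construct the target of the embedding. Let $E$ be generated over $S$ by the arrows $c \in C_1$ and inverses $c^{-1}$, with $cc^{-1} = e_{t(c)}$ and $c^{-1}c = e_{h(c)}$. This is the algebra of a free groupoid, with basis the words that admit no cancellation. For $n \in \bZ$ let $A^{(n)}$ be a copy of $A$, with elements written $y^{(n)}$. We say that its letters have \emph{level} $n$. Define the free product
\[
D := E *_S \big( \cdots *_S A^{(-1)} *_S A^{(0)} *_S A^{(1)} *_S \cdots \big).
\]
A word in the letters $c^{\pm1}$ and $y^{(n)}$, for $c \in C_1$, $y \in X$, $n \in \bZ$, is \emph{reduced} if it has none of the subwords
\begin{equation} \label{eq:forbidden}
cc^{-1}, \qquad c^{-1}c, \qquad b_j^{(n)} (b_j^*)^{(n)}, \qquad y_1^{(n)} y_2^{(n)} \quad (y_1, y_2 \in X_0).
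\end{equation}
By Proposition \ref{prop:A} and the usual normal form in a free product, the reduced words form an $R$-basis of $D$. (As above, the free module on these words has the form $B \otimes_S V_B$ for each free factor $B$, so $D$ acts on it.)

Put $w := u^{(0)} (u')^{(1)}$, a diagonal unit of $D$. Define an automorphism $\sigma$ of $D$, fixing $S$, by
\[
\sigma(y^{(n)}) := y^{(n+1)}, \qquad \sigma(c) := cw, \qquad \sigma(c^{-1}) := w^{-1}c^{-1}.
\]
Its inverse lowers levels by one and sends $c$ to $c\,(u^{(-1)} (u')^{(0)})^{-1}$. Finally, let
\[
\Gamma := D[x^{\pm1};\sigma] = \bigoplus_{\ell \in \bZ} D x^\ell, \qquad xf = \sigma(f)x \quad (f \in D).
\]

\begin{exam} \label{ex:cycle}
Suppose that $Q = C$ has $N$ vertices. Then $A = S$ and $D = E \cong \Mat_N(R[T^{\pm1}])$, where the $e_i$ are the diagonal matrix units and $T$ is one turn around the cycle. For $N = 1$, the ring $\Gamma$ is a quantum torus.
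\end{exam}

\begin{thm} \label{thm:embedding}
The algebra $\widetilde\Lambda$ is a free $R$-module, and there is an injective homomorphism
\[
\phi: \widetilde\Lambda \to \Gamma, \qquad y \mapsto y^{(0)} \ \ (y \in A), \qquad x \mapsto x, \qquad c \mapsto c, \qquad c^* \mapsto c^{-1}(x-1).
\]
\end{thm}

\begin{proof}
The formulas respect the first relation in \eqref{eq:tilde}. They respect the second because
\[
c^{-1}(x-1)c = c^{-1}c\,(wx - 1) = e_{h(c)}\big(u^{(0)} x (u')^{(0)} - 1\big).
\]
So $\phi$ is well defined. For a word $m$ in the letters of $D$, let $\widehat m \in \widetilde\Lambda$ be obtained by replacing each $y^{(n)}$ by $x^n y x^{-n}$ and each $c^{-1}$ by $-c^*$. Both assertions will follow once we show that the elements
\begin{equation} \label{eq:basis}
\widehat m\, x^\ell, \qquad m \text{ reduced}, \quad \ell \in \bZ,
\end{equation}
span $\widetilde\Lambda$ and have linearly independent images under $\phi$.

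\emph{Spanning.} Let $H \subseteq \widetilde\Lambda$ be the subalgebra generated by all the $x^n A x^{-n}$. The element $\widehat w := uxu'x^{-1}$ is a unit of $H$. Computing each of $cc^*c$ and $c^*cc^*$ in two ways from \eqref{eq:tilde} gives
\[
xcx^{-1} = c\,\widehat w, \qquad xc^*x^{-1} = \widehat w^{-1} c^*.
\]
So conjugation by $x$ maps each of $H$, $cH$ and $Hc^*$ onto itself. Take a product of generators of $\widetilde\Lambda$ that contains $N$ arrows of $\overline{C}$. Moving the powers of $x$ to the right, we can write it as
\[
f_0 d_1 f_1 \cdots d_N f_N\, x^\ell, \qquad f_j \in H, \quad d_j \in \overline{C}_1.
\]
Now $H$ is a quotient of the free product of the $A^{(n)}$, so we can expand each $f_j$ in reduced words. Each resulting term is a multiple of an element \eqref{eq:basis}, unless it contains $cc^*$ or $c^*c$. In that case \eqref{eq:tilde} lowers $N$ by two. We conclude by induction on $N$.

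\emph{Independence.} We have $\phi(x^n y x^{-n}) = y^{(n)}$ and $\phi(-c^*) = c^{-1} - c^{-1}x$. Hence
\[
\phi(\widehat m\, x^\ell) \in m x^\ell + \sum_{\ell' > \ell} D x^{\ell'}.
\]
The $mx^\ell$ form a basis of $\Gamma$. So a nontrivial linear combination of these images is nonzero, as one sees from the smallest $\ell$ that occurs in it.
\end{proof}

\begin{cor} \label{cor:flat}
Let $R = k[q_i^{\pm1}]_{i \in Q_0}$, with the $q_i$ indeterminates. Then $\Lambda^q(Q)$ is a projective $R$-module. In particular, the multiplicative preprojective algebras of $Q$ form a flat family.
\end{cor}

\begin{proof}
By \eqref{eq:retract} and Theorem \ref{thm:embedding}, it is a direct summand of a free module.
\end{proof}

\section{Primality and the center} \label{s:center}

We return to $R = k$, and regard $\Lambda$ as a subalgebra of $\Gamma$ by \eqref{eq:retract} and Theorem \ref{thm:embedding}. The intersection $\Lambda \cap D$ contains $A = A^{(0)}$ and the arrows of $C$. When $Q \neq C$, it also contains words of every level:

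\begin{lem} \label{lem:gamma}
If $Q \neq C$, there are a white vertex $v$ and a nontrivial reduced word $\gamma$ in $X$ from $v$ to $v$. Moreover, $\gamma^{(n)} \in \Lambda$ for all $n \in \bZ$.
\end{lem}

\begin{proof}
Since $Q$ is connected, some arrow $d$ of $\overline{Q'}$ has a white tail $v$. If $d = b_j^*$, take $\gamma = b_j^* b_j$. Otherwise $d$ lies in $\overline{Q''}$. Then $dd^* \in e_v I e_v$ is nonzero, because $L_{Q''}$ maps onto the quotient of $k\overline{Q''}$ by the paths of length at least three. So we can take for $\gamma$ a letter of $X_0$.

Finally, $e_v x = e_v(1+aa^*)$, so $\gamma^{(n)} = x^n \gamma x^{-n} = (1+aa^*)^n \gamma\, (1+aa^*)^{-n}$ lies in $\Lambda$.
\end{proof}

Fix such $v$ and $\gamma$. If $Q = C$, let $v$ be any vertex.

\subsection{Primality}

\begin{prop} \label{prop:prime}
The algebra $\Lambda$ is prime and infinite-dimensional.
\end{prop}

\begin{proof}
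The infinitely many paths in $C$ are reduced words, so $\Lambda$ is infinite-dimensional.

We show that $f (\Lambda \cap D) f' \neq 0$ for all nonzero $f, f' \in \Gamma$. After multiplying $f$ on the left and $f'$ on the right by powers of $x$, both are polynomials in $x$ with nonzero constant term. Taking constant terms is multiplicative on such polynomials, so we may assume $f, f' \in D$.

If $d$ is a forest arrow or an arrow of $C$, then right multiplication by $d$ is injective on $De_{t(d)}$. Indeed, no word in \eqref{eq:forbidden} ends with a forest arrow, and the arrows of $C$ have inverses in $D$. From any vertex we can reach $v$ by following the forest and then the cycle. Starting at a vertex $i$ with $fe_i \neq 0$, we get a path $p \in \Lambda \cap D$ with $0 \neq fp \in De_v$. Likewise, no word in \eqref{eq:forbidden} begins with a reversed forest arrow. So a suitable path $p' \in \Lambda \cap D$, going from $v$ along the cycle and then along reversed forest arrows, satisfies $0 \neq p'f' \in e_v D$.

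If $Q = C$, then by Example \ref{ex:cycle} the elements $fp$ and $p'f'$ are a nonzero column and a nonzero row over the domain $k[T^{\pm1}]$. Hence $fpp'f' \neq 0$.

If $Q \neq C$, choose $n$ such that no letter of level $n$ occurs in $fp$ or $p'f'$. Let $m$ and $m'$ run through the reduced words occurring in $fp$ and $p'f'$, respectively. The words $m \gamma^{(n)} m'$ are reduced and pairwise distinct. Hence $fp\,\gamma^{(n)} p'f' \neq 0$, and $p\,\gamma^{(n)} p' \in \Lambda \cap D$ by Lemma \ref{lem:gamma}.
\end{proof}

\begin{cor} \label{cor:CY}
The algebra $\Lambda$ is 2-Calabi--Yau, and it is quasi-isomorphic to its dg version.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:criterion} and Proposition \ref{prop:formal}.
\end{proof}

\subsection{The center}

\begin{prop} \label{prop:center}
If $Q \neq C$, then $Z(\Lambda) = k$.
\end{prop}

\begin{proof}
Let $z$ be central, and write $ze_v = \sum_\ell z_\ell x^\ell$ with $z_\ell \in e_v D e_v$. By Lemma \ref{lem:gamma}, $ze_v$ commutes with every $\gamma^{(n)}$. Comparing coefficients of $x^\ell$ gives
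\[
\gamma^{(n)} z_\ell = z_\ell\, \gamma^{(n+\ell)} \qquad \text{for all } n, \ell \in \bZ.
\]
Fix $\ell$, and choose $n$ so that $z_\ell$ involves no letter of level $n$ or $n+\ell$. If the reduced word $m$ occurs in $z_\ell$, then the reduced word $m\gamma^{(n+\ell)}$ occurs on the right. But every word on the left begins with a letter of level $n$. This forces $m = e_v$ and $\ell = 0$.

So $ze_v = \lambda e_v$ for some $\lambda \in k$. Then $(z - \lambda)\Lambda e_v = \Lambda (z-\lambda) e_v = 0$, and $z = \lambda$ by Proposition \ref{prop:prime}.
\end{proof}

\begin{cor} \label{cor:unique}
If $Q \neq C$, the Calabi--Yau structure on $\Lambda$ is unique up to a scalar.
\end{cor}

\begin{proof}
Two such structures differ by a bimodule automorphism of $\Lambda$, that is, by an element of $Z(\Lambda)^\times = k^\times$.
\end{proof}

All parts of Theorem \ref{thm:main} are now proved.

\begin{thebibliography}{CBK22}

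\bibitem[AB69]{AB} M.~Auslander and M.~Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. \textbf{94} (1969).

\bibitem[BCS23]{BCS} T.~Bozec, D.~Calaque and S.~Scherotzke, \emph{Calabi--Yau structures for multiplicative preprojective algebras}, J. Noncommut. Geom. \textbf{17} (2023); arXiv:2102.12336.

\bibitem[CF17]{CF} O.~Chalykh and M.~Fairon, \emph{Multiplicative quiver varieties and generalised Ruijsenaars--Schneider models}, J. Geom. Phys. \textbf{121} (2017), 413--437; arXiv:1704.05814.

\bibitem[CB13]{CB} W.~Crawley-Boevey, \emph{Monodromy for systems of vector bundles and multiplicative preprojective algebras}, Bull. Lond. Math. Soc. \textbf{45} (2013), 309--317; arXiv:1109.2018.

\bibitem[CBK22]{CBK} W.~Crawley-Boevey and Y.~Kimura, \emph{On deformed preprojective algebras}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2108.00795.

\bibitem[CBS06]{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. \textbf{201} (2006), 180--208; arXiv:math/0404186.

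\bibitem[EE07]{EE} P.~Etingof and C.-H.~Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. \textbf{14} (2007), 589--596.

\bibitem[EL19]{EL} T.~Etg\"u and Y.~Lekili, \emph{Fukaya categories of plumbings and multiplicative preprojective algebras}, Quantum Topol. \textbf{10} (2019), 777--813.

\bibitem[Gin06]{Gin} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[Hen26]{Hen} L.~Hennecart, \emph{The Deligne--Simpson problem via 2-Calabi--Yau categories}, arXiv:2604.06991.

\bibitem[KS23]{KS} D.~Kaplan and T.~Schedler, \emph{Multiplicative preprojective algebras are 2-Calabi--Yau}, Algebra Number Theory \textbf{17} (2023), 831--883; arXiv:1905.12025.

\bibitem[Lek26]{Lek} Y.~Lekili, \emph{Kodaira fibres and wrapped Floer cohomology}, arXiv:2609.23884.

\bibitem[Mag30]{Mag} W.~Magnus, \emph{\"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz)}, J. Reine Angew. Math. \textbf{163} (1930), 141--165.

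\bibitem[vdW48]{vdW} B.~L.~van der Waerden, \emph{Free products of groups}, Amer. J. Math. \textbf{70} (1948), 527--528.

\end{thebibliography}

\end{document}
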